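\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{A short construction of the moduli space\\ of regular stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{proposition}[PARA]{Proposition}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{definition}[PARA]{Definition}
\newtheorem{remark}[PARA]{Remark}
\newcommand{\para}{\begin{PARA}\rm}
\newcommand{\arap}{\end{PARA}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

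\begin{document}
\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Robbin, Ruan, and
Salamon~\cite{RRS} that the regular stable maps into a complex manifold $M$
form a complex orbifold whose charts are the universal unfoldings.
The obstacle in any proof is that a node may open into an annulus,
so that the maps to be compared have different domains.

The proof in~\cite{RRS} uses Hardy decompositions and an intersection
theory for Hilbert submanifolds. It builds on the local analysis
of~\cite{RS} and on the universal unfoldings of stable curves constructed there.
Siebert~\cite[Proposition~1.2]{S} constructs an analytic orbispace of all
stable maps, regular or not, from the universal deformation of a stable
curve and the relative Douady space~\cite{D,P}; smoothness at a regular map
then follows from obstruction theory. Ivashkovich and Shevchishin~\cite{IS}
obtain complete families by patching Banach spaces of local deformations.

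Our proof rests on two formulas. On the neck $\{xy=z\}$ a holomorphic
function, and an isomorphism close to the identity into another neck,
have the respective forms
$$
c+\alpha(x)+\beta(y),\qquad
\bigl(xe^{c+\alpha(x)-\beta(y)},\;ye^{c'-\alpha(x)+\beta(y)}\bigr),
$$
with $\alpha(0)=\beta(0)=0$. In both cases the data lie in a vector space
which does not depend on $z$. As a result, maps into $M$ and isomorphisms
between fibers are the zeros of two holomorphic maps between fixed Banach
spaces. One application of the inverse function theorem gives
universality and a second gives existence. The other tools are
Laurent series and the linear theory of $\dbar$ on a Riemann surface.
We need no Douady spaces, no gluing estimates, and no prior deformation
theory of curves, and the domain need not be stable. In particular,
taking $M$ to be a point, we reprove the existence of universal unfoldings
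of stable curves. Only countability and properness of the atlas are
deduced from the classical case of curves, as they are in~\cite{RRS}.

Several ingredients are borrowed. The first formula appears
in~\cite[\S5]{RRS}, and keeping maps holomorphic near the nodes is
common to~\cite{IS,RRS,S}. The second formula is an analytic form of the
logarithmic structure of a node~\cite{K}. The trivializations
in~\ref{thick} are of the kind found in~\cite[Proposition~9.5]{V}.
The proof of Proposition~\ref{prop:main} is a version of the implicit function
theorem for exact sequences~\cite{H}. Plumbing and Schiffer variations are
classical~\cite[Chapter~XI]{ACG}, and transverse hypersurfaces are
used to add marked points in~\cite{S}.

One definition in~\cite{RRS} needs an extra condition, without which two of
the theorems are false; see Remark~\ref{rmk:nodal}.
We follow the notation of that paper. Thus $\sg$ is the arithmetic genus,
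$\sn$ and $\sk$ count marked points and nodes,
$\sm=\dim_\C M$, and $\sd\in H_2(M;\Z)$.
Manifolds are Hausdorff and second countable.


\section{Stable maps}

\para
A {\bf holomorphic configuration} $(\Sigma,s_*,\nu,j,v)$ consists of a compact
Riemann surface $(\Sigma,j)$, a finite set $\nu$ of disjoint pairs of points with
$\Sigma/\nu$ connected, distinct marked points $s_1,\dots,s_\sn\notin\cup\nu$,
and a holomorphic map $v:\Sigma\to M$ which descends to $\Sigma/\nu$.
Its {\bf type} is $(\sg,\sn,\sd)$, where $\sd=v_*[\Sigma]$.
Marked and nodal points are called {\bf special}.
Let $\cV$ be the space of smooth vector fields on $\Sigma$ which vanish at the
special points, and let
$$
D_v:\cX_v:=\Omega^0(\Sigma/\nu,v^*TM)\to\cY_v:=\Omega^{0,1}(\Sigma,v^*TM)
$$
be the Cauchy--Riemann operator. For $\theta\in\cV$ we have
$dv\cdot\theta\in\cX_v$ and $D_v(dv\cdot\theta)=dv\cdot\dbar\theta$.
By Riemann--Roch the complex indices are
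\begin{equation}\label{eq:RR}
\mathrm{index}(\dbar|\cV)=3-3\sg-\sn+\sk,\qquad
\mathrm{index}\,D_v=\sm(1-\sg)+\langle c_1(TM),\sd\rangle.
\end{equation}
\arap

\para
The configuration is a {\bf stable map} if it has finitely many automorphisms.
Equivalently, each component on which $v$ is constant has negative Euler
characteristic once its special points are removed. Equivalently again,
no nonzero $\theta\in\cV$ satisfies $\dbar\theta=0$ and $dv\cdot\theta=0$.
It is {\bf regular} if
$$
\cY_v=\mathrm{im}\,D_v+dv\cdot\Omega^{0,1}(\Sigma,T\Sigma).
$$
\arap


\section{Unfoldings of stable maps}

\para\label{family}
A {\bf nodal family} is a proper holomorphic map $\pi:P\to A$ of complex
manifolds, with connected one dimensional fibers $P_a$, which near each
critical point has the form $(x,y,t)\mapsto(z,t)=(xy,t)$ in suitable
{\bf nodal coordinates}. It is {\bf marked} by disjoint holomorphic sections
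$R_1,\dots,R_\sn$. The nodes of $P_{a_0}$ give functions $z_1,\dots,z_\sk$
near $a_0$. The family is {\bf regular nodal} at $a_0$ if their differentials
are independent. This is an open condition, and the submanifold
$A_0:=\{z_1=\dots=z_\sk=0\}$ is then called the {\bf core}.

Continuous maps $f_k$ from $P_{a_k}$ to a manifold {\bf converge} to a
continuous map $f_0$ on $P_{a_0}$ if $a_k\to a_0$ and $f_k(p_k)\to f_0(p)$
whenever $p_k\to p$. This is convergence of the graphs in the Hausdorff metric.
The word ``near'', applied to maps on fibers, refers to this topology.
\arap

\para
A {\bf family of maps} is a marked nodal family $(\pi:Q\to B,S_*)$ with a
holomorphic map $H:Q\to M$. Together with a point $b_0\in B$ it is an
{\bf unfolding}. A {\bf fiber isomorphism} from $(P\to A,R_*,H_A)$ to this
family is an isomorphism $f:P_a\to Q_b$ of marked nodal curves with
$H\circ f=H_A|P_a$. A {\bf morphism} is a holomorphic map $\Phi:P\to Q$,
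covering a holomorphic map $\phi:A\to B$, whose restrictions $\Phi_a$ to the
fibers are fiber isomorphisms. The unfolding is {\bf universal} if every fiber
isomorphism $P_{a_0}\to Q_{b_0}$, from any family of maps, extends to a unique
germ of a morphism.
\arap

\para\label{Xu}
Let $u:\Sigma\to Q_b$ desingularize a fiber and put $v:=H\circ u$.
Let $\cX_u$ consist of all $\hat u\in\Omega^0(\Sigma/\nu,u^*TQ)$ which are
tangent to $S_i$ at $s_i$ and for which $\hat b:=d\pi(u)\hat u$ is constant.
Let $\cY_u:=du\cdot\Omega^{0,1}(\Sigma,T\Sigma)$; these are the
$(0,1)$-forms annihilated by $d\pi$. The Cauchy--Riemann operator of $u^*TQ$
restricts to $D_u:\cX_u\to\cY_u$, and we have a complex
\begin{equation}\label{eq:cone}
0\to\cX_u\to\cY_u\oplus\cX_v\to\cY_v\to0
\end{equation}
with maps $\hat u\mapsto(D_u\hat u,dH\cdot\hat u)$ and
$(\eta,\hat v)\mapsto D_v\hat v-dH\cdot\eta$. It is exact if and only if $dH$
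induces isomorphisms $\ker D_u\to\ker D_v$ and
$\mathrm{coker}\,D_u\to\mathrm{coker}\,D_v$.

Write $\zeta=xy$ for the nodal parameter on $B$ at a node of $Q_b$.
On the branch $y=0$ an element of $\cX_u$ satisfies $x\hat y=d\zeta(\hat b)$,
so $d\zeta(\hat b)=0$ and $\hat y\equiv0$. Likewise $\hat x\equiv0$ on the
other branch, and so $\hat x=\hat y=0$ at the node. Hence, if $\pi$ is regular
nodal at $b$ with core $B_0$, there is an exact sequence
\begin{equation}\label{eq:Xu}
0\to\cV\stackrel{du}{\longrightarrow}\cX_u
\stackrel{d\pi}{\longrightarrow}T_bB_0\to0.
\end{equation}
\arap

\begin{definition}\label{def:inf}\rm
An unfolding with base point $b$ is {\bf infinitesimally universal} if it is
regular nodal at $b$ and~(\ref{eq:cone}) is exact.
\end{definition}

\begin{remark}\label{rmk:nodal}\rm
In~\cite[Definition~3.3]{RRS} only exactness is required, but this is not
enough. Let $M$ be a point and take a chain of three spheres with $2$, $1$,
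and $2$ marked points. Open both nodes with the same parameter $z\in\C$.
At $z=0$ we have $\cX_u\cong\cV$ and $D_u=\dbar$ is bijective,
so~(\ref{eq:cone}) is exact. The unfolding is not universal, because no
fiber has exactly one node. Moreover $D_u$ has index $-1$ for $z\ne0$, so
exactness is not an open condition. Thus `if' in Theorem~\ref{thm:universal},
and Theorem~\ref{thm:open}, require the regular nodal condition.
Our proofs give the remaining assertions under either definition.
\end{remark}

The next three theorems are Theorems~3.5, 3.6, and~3.8 of~\cite{RRS}.

\begin{theorem}\label{thm:exists}
The holomorphic configurations which have an infinitesimally universal
unfolding are precisely the regular stable maps.
\end{theorem}

\begin{proof}
Exactness of~(\ref{eq:cone}) at $\cY_v$ is regularity, and injectivity of its
first map on $du\cdot\cV$ is stability. The unfolding is constructed in
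Section~\ref{sec:proof}.
\end{proof}

\begin{theorem}\label{thm:universal}
Suppose the central fiber of an unfolding is a regular stable map. Then the
unfolding is universal if and only if it is infinitesimally universal.
\end{theorem}

\begin{proof}
For `if' see Section~\ref{sec:proof}. Together with Theorem~\ref{thm:exists}
it provides an unfolding with both properties. Any other universal unfolding
of the same map is isomorphic to this one, which gives `only if'.
\end{proof}

\begin{theorem}\label{thm:open}
The points of the base at which a family of maps is infinitesimally universal
form an open set.
\end{theorem}

\para
A {\bf universal family} of type $(\sg,\sn,\sd)$ is a family of maps $Q\to B$,
with $B$ not necessarily connected, which is universal at each point and whose
fibers are, up to isomorphism, exactly the regular stable maps of that type.
Its groupoid $\Gamma$ consists of the triples $(a,f,b)$ with $f:Q_a\to Q_b$ a
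fiber isomorphism, topologized as in~\ref{family}. Thus $B/\Gamma$ is the
moduli space $\bar{\mathcal M}^{\rm reg}_{\sg,\sn,\sd}(M)$ of regular stable
maps. As in~\cite[\S2]{RS}, a complex orbifold structure is given by a complex
Lie groupoid whose source map is locally biholomorphic ({\bf \'etale}) and for
which $\Gamma\to B\times B$ is {\bf proper}; groupoids with a common
refinement give the same structure. The following theorem
comprises~\cite[3.9--3.12]{RRS}.
\arap

\begin{theorem}\label{thm:orbifold}
Universal families of every type exist and their groupoids are \'etale and
proper. They all define the same complex orbifold structure on
$\bar{\mathcal M}^{\rm reg}_{\sg,\sn,\sd}(M)$, of dimension
$$
(\sm-3)(1-\sg)+\langle c_1(TM),\sd\rangle+\sn.
$$
\end{theorem}


\section{Linear coordinates}

\para\label{neck}
For $|z|<1/2$ the {\bf neck} is $N_z:=\{xy=z,\ |x|\le2,\ |y|\le2\}$.
Its {\bf collars} are the annuli $1\le|x|\le2$ and $1\le|y|\le2$.
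``Holomorphic'' on such a set means continuous and holomorphic in the interior.
For functions $\alpha(x)$, $\beta(y)$ on the collars let $\alpha_n,\beta_n$ be
the Fourier coefficients on the unit circle and put
$\alpha_+(x):=\sum_{n>0}\alpha_nx^n$, $\beta_+(y):=\sum_{n>0}\beta_ny^n$.
Consider the two systems of equations, for all $n>0$,
\begin{align}
\alpha_{-n}&=z^n\beta_n,&\beta_{-n}&=z^n\alpha_n,&
\alpha_0&=\beta_0,\label{eq:plus}\\
\alpha_{-n}&=-z^n\beta_n,&\beta_{-n}&=-z^n\alpha_n,&
\zeta&=ze^{\alpha_0+\beta_0}.\label{eq:minus}
\end{align}
Fix a smooth cutoff function $\chi$, equal to $1$ on $[1,2]$ and to $0$ near
$3$. On pairs of functions on $1\le|x|\le3$ and $1\le|y|\le3$ define
$$
K_z(\alpha,\beta):=\bigl(\chi(|x|)\beta_+(z/x),\;\chi(|y|)\alpha_+(z/y)\bigr).
$$
This is a bounded operator on the H\"older space $C^{1,1/2}$ and is holomorphic
in $z$. Its values have only negative Fourier coefficients, so $K_z^2=0$ and
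$1\pm K_z$ are inverse to each other. The operator $1+K_z$ carries the solutions
of~(\ref{eq:plus}) with parameter $0$ onto those with parameter $z$.
The operator $1-K_z$ does the same for the first two equations
in~(\ref{eq:minus}).
\arap

\begin{lemma}\label{le:neck}
Let $\alpha,\beta$ be holomorphic on the collars.

\smallskip\noindent{\bf(i)}
They extend to a holomorphic function on $N_z$ if and only if~(\ref{eq:plus})
holds. The extension is $\alpha_0+\alpha_+(x)+\beta_+(y)$.

\smallskip\noindent{\bf(ii)}
Let $\alpha,\beta$ be scalar and $C^1$-small. There is a local isomorphism
$f=(f_1,f_2)$ from $N_z$ to the curve $\{xy=\zeta\}$, with $f_1=xe^\alpha$ on
the first collar and $f_2=ye^\beta$ on the second, if and only
if~(\ref{eq:minus}) holds. It is
\begin{equation}\label{eq:f}
f(x,y)=\bigl(xe^{\alpha_0+\alpha_+(x)-\beta_+(y)},\;
ye^{\beta_0-\alpha_+(x)+\beta_+(y)}\bigr).
\end{equation}

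\smallskip\noindent{\bf(iii)}
Let $(\hat x,\hat y)$ be a holomorphic vector field along such an $f$ for which
$\hat\zeta:=f_2\hat x+f_1\hat y$ is constant. Put $\hat\alpha:=\hat x/f_1$ on the
first collar and $\hat\beta:=\hat y/f_2$ on the second. Then
$(\hat\alpha,\hat\beta,\hat\zeta)$ solves the linearization
of~(\ref{eq:minus}) with $z$ fixed.
\end{lemma}

\begin{proof}
We prove~(i). If~(\ref{eq:plus}) holds, the stated function restricts to $\alpha$
and $\beta$. For the converse compare Laurent coefficients in
$\beta(y)=\alpha(z/y)$ when $z\ne0$. When $z=0$, (\ref{eq:plus}) says that
$\alpha$ and $\beta$ extend over the disks and agree at the origin.

We prove~(ii). If~(\ref{eq:minus}) holds, then~(\ref{eq:f}) has the required
values on the collars. As a map on the bidisk it is $C^1$-close to the identity
and multiplies $xy$ by $e^{\alpha_0+\beta_0}$, so it restricts to a local
isomorphism of the curves. Conversely, let $f$ be given. If $z=0$, then $f$
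takes the node to a node, so $\zeta=0$, and it preserves each branch. The
functions $f_1/x$ and $f_2/y$ have no zeros on the respective disks, so their
logarithms $\alpha,\beta$ extend over these disks. This is~(\ref{eq:minus}).
If $z\ne0$, then $f(N_z)$ is connected, contains no node, and lies in neither
axis, so $\zeta\ne0$. Thus $f_1/x$ and $f_2/y$ have no zeros on the annulus
$N_z$. Each has a logarithm on one collar and hence on $N_z$. Since
$e^{\alpha+\beta}=\zeta/z$, the sum $\alpha+\beta$ is a constant $c$.
Now apply~(i) to the pair $(\alpha,c-\beta)$.

We prove~(iii). If $z=0$, the computation in~\ref{Xu} shows that $\hat\zeta=0$
and that $\hat\alpha,\hat\beta$ extend over the disks. If $z\ne0$, they extend
to $N_z$ with $\hat\alpha+\hat\beta=\hat\zeta/\zeta$, and we apply~(i) again.
\end{proof}

\para\label{thick}
Fix a marked nodal family $(\pi:P\to A,R_*)$, a point $a_0\in A$, and a
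desingularization $\Sigma$ of $P_{a_0}$. We shrink $A$ whenever necessary.
Rescale the nodal coordinates so that the nodal charts are disjoint, avoid $R_*$,
and contain the sets $|x|,|y|\le3$; these can be made as small as we wish.
Each $P_a$ then contains the necks $N_{z_i(a)}$. Let $\Omega\subset\Sigma$ be the
complement of the disks $|x|<1$ and $|y|<1$.

Let $v:\Omega\to M$ be smooth. Choose finitely many holomorphic charts
$\psi_\lambda$ on $M$ and a partition of unity $\chi_\lambda$ on $\Omega$
subordinate to the preimages of their domains. For $w\in\Omega$ put
\begin{equation}\label{eq:kappa}
\kappa_w(q):=\sum_\lambda\chi_\lambda(w)\,d\psi_\lambda(v(w))^{-1}
\bigl(\psi_\lambda(q)-\psi_\lambda(v(w))\bigr)\in T_{v(w)}M.
\end{equation}
This is a holomorphic chart centered at $v(w)$, with differential the identity
there, and it depends smoothly on $w$. Denote its inverse by $e_w$.

The same formula applies to the inclusion $\Omega\to P$ if the $\psi_\lambda$
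are holomorphic functions on open subsets of $P$ which restrict to coordinates
on $\Sigma$. It gives a holomorphic map $\kappa^P_w$ from a neighborhood of
$w$ in $P$ to $T_w\Sigma$ such that $(\pi,\kappa^P_w)$ is a chart.
Denote the inverse by $\eps^P_w(a,\theta)$. On the collars we use only branches
of $\log x$, respectively $\log y$. Near $s_i$ we use a single function
which vanishes on $R_i$. Then
$$
\rho_a(w):=\eps^P_w(a,0)
$$
is a diffeomorphism from $\Omega$ onto the complement in $P_a$ of the sets
$|x|,|y|<1$. It is smooth in $(a,w)$ and holomorphic in $a$, preserves the
coordinates of the collars, sends $s_i$ into $R_i$, and is the identity for
$a=a_0$. These are the only properties of $\rho$ used in Lemma~\ref{le:maps}.

For a local fiber coordinate $c$ on $P$ the quotient
$\mu_a:=\dbar(c\circ\rho_a)/\p(c\circ\rho_a)$ is independent of $c$.
It defines an element of $\Omega^{0,1}(\Omega,T\Sigma)$ which is holomorphic in
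$a$, vanishes on the collars, and is zero for $a=a_0$. The Cauchy--Riemann
operator of $P_a$, transported to $\Omega$ and written in a frame of
$(0,1)$-vectors, is
$$
\dbar_ah:=\dbar h-\p h\circ\mu_a.
$$
\arap

\para\label{maps}
Let $h_0:P_{a_0}\to M$ be holomorphic and $v$ its lift to $\Sigma$.
For each node choose a chart $\psi$ on $M$ whose domain contains the images of
the two disks of radius $3$. Use only this chart in~(\ref{eq:kappa}) on the
collars, and trivialize $v^*TM$ over the disks by $d\psi$. A section of
$v^*TM$ thus gives a pair $(\alpha,\beta)$ at each node. Write $K_a$ for the sum
over the nodes of the operators $K_{z_i(a)}$.

Let $X_M$ be the Banach space of $C^{1,1/2}$ sections of $v^*TM$ over $\Omega$
which are holomorphic on the collars and satisfy~(\ref{eq:plus}) with $z=0$.
Let $Y_M$ be the Banach space of $(0,1)$-forms on $\Omega$ of class $C^{0,1/2}$,
with values in $v^*TM$, which vanish on the collars. For small $\xi\in X_M$ put
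$$
\xi':=\xi+K_a(\xi+\psi\circ v),\qquad h(w):=e_w(\xi'(w)),\qquad
F_M(a,\xi):=d\kappa_w(h)\,\dbar_ah\in Y_M.
$$
On the collars $\psi\circ h=(1+K_a)(\psi\circ v+\xi)$. So by
Lemma~\ref{le:neck}~(i) the map $h\circ\rho_a^{-1}$ extends holomorphically over
the necks. Call the result $h_{a,\xi}:P_a\to M$.
\arap

\begin{lemma}\label{le:maps}
The map $F_M$ is holomorphic near $(a_0,0)$. The assignment
$(a,\xi)\mapsto h_{a,\xi}$ identifies its zeros near $(a_0,0)$ with the
holomorphic maps $P_a\to M$ near $h_0$, and $h_{a,\xi}\to h_0$ if and only if
$(a,\xi)\to(a_0,0)$. Given zeros $(a,\xi_a)$ for all $a$, the maps
$h_{a,\xi_a}$ form a holomorphic map on $P$ if and only if $a\mapsto\xi_a$ is
holomorphic.
\end{lemma}

\begin{proof}
In local coordinates $e_w(\xi)=E(w,\xi)$, where $E$ is smooth and is holomorphic
in $\xi$. Then
$$
F_M(a,\xi)=\dbar_a\xi'+\bigl((\p_\xi E)^{-1}\dbar_aE\bigr)(w,\xi'),
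$$
where $\dbar_aE$ involves only derivatives in $w$. Substitution into a smooth
function which is holomorphic in the substituted variable is a holomorphic map
of H\"older spaces. Hence $F_M$ is holomorphic. It vanishes exactly when
$h_{a,\xi}$ is holomorphic.

Let $h:P_a\to M$ be holomorphic and near $h_0$. By the Cauchy estimates
$\xi'(w):=\kappa_w(h(\rho_a(w)))$ is $C^2$-small. By Lemma~\ref{le:neck}~(i),
$h=h_{a,\xi}$ for the unique element
\begin{equation}\label{eq:xi}
\xi=\xi'-K_a(\xi'+\psi\circ v)\in X_M.
\end{equation}
This formula and the definition of $h_{a,\xi}$ give the assertion on convergence.

If $h$ is the restriction of a holomorphic map on $P$, then~(\ref{eq:xi}) is
holomorphic in $a$ because $\rho_a$ is. Conversely, let $\xi_a$ be holomorphic
in $a$. On the necks the resulting map on $P$ is holomorphic by the formula in
Lemma~\ref{le:neck}~(i). Elsewhere it is $C^1$ and is holomorphic along the fibers
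and along the holomorphic sections $a\mapsto\rho_a(w)$. So it is holomorphic.
\end{proof}

\para\label{isos}
Let $(Q\to B,S_*)$ be a second marked nodal family, regular nodal at $b_0$,
and let $f_0:P_{a_0}\to Q_{b_0}$ be an isomorphism of marked nodal curves.
We may assume that the nodal coordinates of $P$ and $Q$ correspond under $f_0$.
Indeed, if those of $Q$ pull back to $xp(x)$ and $yq(y)$ on the two branches,
replace the coordinates $x,y,z$ of $P$ by
$$
xp(x)q(0)/q(y),\qquad yq(y)p(0)/p(x),\qquad p(0)q(0)z,
$$
and then rescale in both families. Apply~\ref{thick} to $Q$ as well, with the
same $\Omega$. Extend the nodal parameters of $Q$ to coordinates
$(\zeta_1,\dots,\zeta_\sk,\tau)$ on $B$ centered at $b_0$.

Near a node write a vector field on $\Omega$ as $\alpha\,x\p_x$ and
$\beta\,y\p_y$. This defines $K_a$ on vector fields. Let $X_Q$ be the Banach
space of pairs $\gamma=(\tau,\theta)$, where $\tau\in\C^{\dim B-\sk}$ and $\theta$
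is a $C^{1,1/2}$ vector field on $\Omega$ which vanishes at the marked points
and whose coefficients $\alpha,\beta$ are holomorphic on the collars with no
negative Fourier coefficients. Define $Y_Q$ like $Y_M$, with values in
$T\Sigma$. For small $\gamma$ define $b\in B$ by $\tau(b)=\tau$ and by the
equation $\zeta_i(b)=z_i(a)e^{\alpha_0+\beta_0}$ at each node. Put
$$
\theta':=(1-K_a)\theta,\qquad f(w):=\eps^Q_w(b,\theta'(w)),\qquad
F_Q(a,\gamma):=d\kappa^Q_w(f)\,\dbar_af\in Y_Q.
$$
The coefficients $\alpha',\beta'$ of $\theta'$ satisfy~(\ref{eq:minus}), and
$x\circ f=xe^{\alpha'}$, $y\circ f=ye^{\beta'}$ on the respective collars.
So~(\ref{eq:f}) extends $f\circ\rho_a^{-1}$ to a map $f_{a,\gamma}:P_a\to Q_b$.
\arap

\begin{lemma}\label{le:isos}
The map $F_Q$ is holomorphic near $(a_0,0)$. The assignment
$(a,\gamma)\mapsto f_{a,\gamma}$ identifies its zeros near $(a_0,0)$ with the
isomorphisms $P_a\to Q_b$ of marked nodal curves near $f_0$, and
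$f_{a,\gamma}\to f_0$ if and only if $(a,\gamma)\to(a_0,0)$.
If $a\mapsto(a,\gamma_a)$ is a holomorphic family of zeros, then the maps
$f_{a,\gamma_a}$ form a holomorphic map $P\to Q$ covering a holomorphic map
$A\to B$.
\end{lemma}

\begin{proof}
The first and last assertions follow as in Lemma~\ref{le:maps}, since $b$ is
holomorphic in $(a,\gamma)$ and $\eps^Q_w$ is holomorphic in both arguments.
If $F_Q(a,\gamma)=0$, then $f_{a,\gamma}$ is holomorphic and preserves the marked
points. It is a local isomorphism: on $\Omega$ because it is $C^1$-close to the
identity, and on the necks by Lemma~\ref{le:neck}~(ii). So it is a covering.
Its degree is one, since it is $C^1$-close to the identity on $\Omega$ and maps
the necks into the nodal charts.

Conversely, let $f:P_a\to Q_b$ be an isomorphism near $f_0$. Then
$\theta'(w):=\kappa^Q_w(f(\rho_a(w)))$ is $C^2$-small, vanishes at the marked
points, and satisfies~(\ref{eq:minus}) by Lemma~\ref{le:neck}~(ii). Hence
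$f=f_{a,\gamma}$ for the unique element $\gamma=(\tau(b),(1+K_a)\theta')$ of $X_Q$.
These formulas also give the assertion on convergence.
\end{proof}

\para\label{compose}
Now let $H:Q\to M$ be holomorphic and take $h_0:=H\circ f_0$ in~\ref{maps}.
The map $H\circ f_{a,\gamma}$ is holomorphic on the necks, so
$$
H\circ f_{a,\gamma}=h_{a,G(a,\gamma)}
$$
with $G(a,\gamma)\in X_M$ given by~(\ref{eq:xi}). That formula shows that $G$ is
holomorphic. Since $\dbar_a(H\circ f)=dH\cdot\dbar_af$, we have
\begin{equation}\label{eq:chain}
F_M(a,G(a,\gamma))=L(a,\gamma)F_Q(a,\gamma).
\end{equation}
Here $L(a,\gamma):Y_Q\to Y_M$ is pointwise multiplication by
$d\kappa_w\circ dH\circ\p_\theta\eps^Q_w$, and it is continuous in $(a,\gamma)$ in
the operator norm. At a zero of $F_Q$, differentiating~(\ref{eq:chain}) gives a
complex
\begin{equation}\label{eq:banach}
0\to X_Q\stackrel{d^0}{\longrightarrow}Y_Q\oplus X_M
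\stackrel{d^1}{\longrightarrow}Y_M\to0,
\end{equation}
where $d^0:=(\p_\gamma F_Q,\p_\gamma G)$ and
$d^1(\eta,\sigma):=\p_\xi F_M\,\sigma-L\eta$.
\arap

\begin{lemma}\label{le:linear}
Let $F_Q(a,\gamma)=0$ and $f_{a,\gamma}:P_a\to Q_b$. Then~(\ref{eq:banach}) is exact
if and only if~(\ref{eq:cone}) is exact for the fiber $Q_b$.
Moreover, $\p_\xi F_M$ is Fredholm.
\end{lemma}

\begin{proof}
Identify $P_a$ with $Q_b$ by $f_{a,\gamma}$. Complete $\cX_u,\cX_v$ in $C^{1,1/2}$
and $\cY_u,\cY_v$ in $C^{0,1/2}$. By elliptic regularity this does not change the
kernels and cokernels of $D_u$ and $D_v$.

The derivative of $\xi\mapsto h_{a,\xi}$ maps $X_M$ isomorphically onto the space
of elements of $\cX_v$ which are holomorphic on the necks, by
Lemma~\ref{le:neck}~(i). The derivative of $\gamma\mapsto f_{a,\gamma}$ maps $X_Q$
isomorphically onto the corresponding subspace of $\cX_u$; here surjectivity is
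Lemma~\ref{le:neck}~(iii). The spaces $Y_M$ and $Y_Q$ are identified with the
forms in $\cY_v$ and $\cY_u$ which vanish on the necks. Under these
identifications $\p_\xi F_M$ and $\p_\gamma F_Q$ are linearizations of the
Cauchy--Riemann equation at a solution, so they are the restrictions of $D_v$
and $D_u$. Both $\p_\gamma G$ and $L$ become $dH$.

It remains to see that restriction does not change the kernels and cokernels.
In each case the subspace of sections is the full preimage of the subspace of
forms. So it suffices to show that every form agrees on the necks with an
element of the image. To do this, solve the $\dbar$-equation by the Cauchy
transform on slightly larger annuli or disks, subtract constants so that the
solution vanishes at the nodal points, and cut off.
\end{proof}


\section{Proofs of the main theorems}\label{sec:proof}

\begin{proposition}\label{prop:main}
Let $(Q\to B,S_*,H,b_0)$ be infinitesimally universal, $(P\to A,R_*)$ a marked
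nodal family, and $f_0:P_{a_0}\to Q_{b_0}$ an isomorphism of marked nodal curves.
Then $f_0$ has a neighborhood such that every holomorphic map $h:P_a\to M$
sufficiently near $h_0:=H\circ f_0$ equals $H\circ f$ for exactly one isomorphism
$f:P_a\to Q_b$ in this neighborhood. Moreover $f\to f_0$ as $h\to h_0$.
If the maps $h$ are the restrictions of a holomorphic map $P\to M$, then the maps
$f$ form a morphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:linear} the complex~(\ref{eq:banach}) is exact at $(a_0,0)$.
Since $\p_\xi F_M$ is Fredholm, the surjection $d^1$ has a bounded right inverse.
Let $W\subset Y_Q\oplus X_M$ be its image. Then the operators
\begin{equation}\label{eq:W}
d^1|W:W\to Y_M,\qquad d^0+\mathrm{id}:X_Q\oplus W\to Y_Q\oplus X_M
\end{equation}
are invertible. By the inverse function theorem, for $(a,\xi)$ near $(a_0,0)$
the equations
$$
F_Q(a,\gamma)+\eta=0,\qquad G(a,\gamma)+\sigma=\xi
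$$
have a unique small solution $\gamma\in X_Q$, $(\eta,\sigma)\in W$, and it depends
holomorphically on $(a,\xi)$. By~(\ref{eq:chain}) we have
$F_M(a,\xi-\sigma)=-L(a,\gamma)\eta$, and therefore
$$
F_M(a,\xi)=\left(\int_0^1\p_\xi F_M(a,\xi-r\sigma)\,dr\right)\sigma-L(a,\gamma)\eta.
$$
The right hand side is the value at $(\eta,\sigma)$ of an operator close to the
isomorphism $d^1|W$. So $F_M(a,\xi)=0$ forces $(\eta,\sigma)=0$. In other words,
every zero $(a,\xi)$ of $F_M$ near $(a_0,0)$ comes from a unique small $\gamma$
with $F_Q(a,\gamma)=0$ and $G(a,\gamma)=\xi$.
Lemmas~\ref{le:maps} and~\ref{le:isos} translate this into the proposition.
\end{proof}

\begin{proof}[Proof of `if' in Theorem~\ref{thm:universal}]
Apply Proposition~\ref{prop:main} to $h=H_A|P_a$ to obtain a morphism extending
$f_0$. Any morphism $\Phi$ extending $f_0$ satisfies $\Phi_a\to f_0$ as
$a\to a_0$, so it agrees with this one near $a_0$.
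\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Suppose the family is infinitesimally universal at $b_0$. Take $P=Q$,
$f_0=\mathrm{id}$, and $\eps^P=\eps^Q$. The identity of $Q_b$ corresponds to the
zero $(b,(\tau(b),0))$ of $F_Q$, which is continuous in $b$. Keep $W$ fixed. For
$b$ near $b_0$ the operators~(\ref{eq:W}) remain invertible, and together with
$d^1d^0=0$ this implies that~(\ref{eq:banach}) is exact. Now use
Lemma~\ref{le:linear} and the openness of the regular nodal condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}, completed]
Let $(\Sigma,s_*,\nu,j,v)$ be a regular stable map.

\medskip\noindent{\bf Step 1.} {\it We deform the curve.}
By Serre duality the cokernel of $\dbar:\cV\to\Omega^{0,1}(\Sigma,T\Sigma)$ is dual
to the finite dimensional space of quadratic differentials with at most simple
poles, all at special points. Choose nonspecial points $w_1,\dots,w_r$ such that
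only the zero differential vanishes at all of them. Choose disjoint coordinate
disks $|c_l|<1$ centered at the $w_l$ and away from the special points. Let
$\chi_l$ be a smooth function which is $0$ near $w_l$ and $1$ for
$|c_l|\ge1/2$. For $t\in\C^r$ near $0$, change the complex structure of
$\C^r\times\Sigma$ over the $l$th disk by declaring
$$
\bigl(t,\;c_l+t_l\chi_l/c_l\bigr)
$$
to be holomorphic coordinates. They are compatible with the product structure
for $|c_l|>1/2$, and the sections $t\mapsto(t,w)$ remain holomorphic.
The derivative of the Beltrami coefficient at $t=0$ is
$$
\dot\mu(\hat t)=\sum_l\hat t_l\,c_l^{-1}\,\dbar\chi_l\otimes\p/\p c_l.
$$
By Stokes' theorem $c_l^{-1}\dbar\chi_l\otimes\p/\p c_l$ pairs with a quadratic
differential to give a fixed nonzero multiple of its value at $w_l$. Hence
\begin{equation}\label{eq:span}
\Omega^{0,1}(\Sigma,T\Sigma)=\dbar\cV+\dot\mu(\C^r).
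\end{equation}
Next replace a small pair of disks at the $i$th node by $\{xy=z_i\}$. This gives
a marked nodal family $P\to A$, with coordinates $(z,t)\in\C^\sk\times\C^r$ on
$A$. The identity of $\Omega$ serves as $\rho_a$.

\medskip\noindent{\bf Step 2.} {\it We deform the map.}
Since $K_a=0$ for $z=0$, the derivative of $F_M$ at the origin with respect to
$(t,\xi)$ is
$$
(\hat t,\hat v)\mapsto D_v\hat v-dv\cdot\dot\mu(\hat t).
$$
By regularity, (\ref{eq:span}), and the identity
$dv\cdot\dbar\theta=D_v(dv\cdot\theta)$, this formula maps $\C^r\oplus\cX_v$ onto
$\cY_v$. The same holds for the H\"older completions. Since $\dot\mu(\hat t)$
vanishes on the necks, it also maps $\C^r\oplus X_M$ onto $Y_M$.
Its kernel $T$ is finite dimensional and consists of smooth elements.
By the implicit function theorem $Z:=F_M^{-1}(0)$ is a finite dimensional complex
manifold near the origin, $z:Z\to\C^\sk$ is a submersion, and $T$ is the tangent
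space of $Z\cap\{z=0\}$.

\medskip\noindent{\bf Step 3.} {\it We choose a slice.}
Identify $\cY_u$ with $\Omega^{0,1}(\Sigma,T\Sigma)$. The kernel of the second map
in~(\ref{eq:cone}) is then
$\cN:=\{(\eta,\hat v)\,|\,D_v\hat v=dv\cdot\eta\}$. Consider
\begin{equation}\label{eq:KS}
\cV\oplus T\to\cN:(\theta,\hat t,\hat v)\mapsto
\bigl(\dbar\theta+\dot\mu(\hat t),\;dv\cdot\theta+\hat v\bigr).
\end{equation}
This map is injective on $\cV$ by stability. It is surjective: given
$(\eta,\hat v')\in\cN$, write $\eta=\dbar\theta+\dot\mu(\hat t)$
by~(\ref{eq:span}); then $(\hat t,\hat v'-dv\cdot\theta)\in T$. So there is a
subspace $T'\subset T$ such that~(\ref{eq:KS}) is bijective on $\cV\oplus T'$.
Choose a complex submanifold $B\subset Z$ through the origin such that $z|B$ is a
submersion and $T_0B\cap T=T'$.

Let $Q\to B$ be the pullback of $P$. Since $z|B$ is a submersion, $Q$ is a manifold
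and the family is regular nodal, with $T_0B_0=T'$. The maps $h_{a,\xi}$ for
$(a,\xi)\in B$ form a holomorphic map $H:Q\to M$, by Lemma~\ref{le:maps} applied
to $Q$. For $b\in B_0$ the construction gives smooth maps $u_b:\Sigma\to Q_b$,
holomorphic in $b$, with $\dbar u_b=\p u_b\circ\mu_b$. Their derivative in the
direction $(\hat t,\hat v)\in T'$ is an element $\hat u\in\cX_u$ with
$$
D_u\hat u=du\cdot\dot\mu(\hat t),\qquad dH\cdot\hat u=\hat v.
$$
This splits~(\ref{eq:Xu}) and identifies the first map in~(\ref{eq:cone})
with~(\ref{eq:KS}) on $\cV\oplus T'$. The second map in~(\ref{eq:cone}) is onto by
regularity. Hence~(\ref{eq:cone}) is exact.
\end{proof}

\para\label{DM}
For the global statement we quote two facts about stable marked curves.
\begin{description}
\item[(a)]
For $\sn>2-2\sg$ there is a marked nodal family, with second countable base, in
which every stable curve of type $(\sg,\sn)$ occurs as a
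fiber~\cite[Proposition~6.3]{RS}.
\item[(b)]
Let $P\to A$ and $Q\to B$ be marked nodal families of stable curves, let
$a_k\to a_0$ and $b_k\to b_0$, and let $f_k:P_{a_k}\to Q_{b_k}$ be isomorphisms.
Then a subsequence converges to an isomorphism $P_{a_0}\to Q_{b_0}$.
\end{description}
Fact~(b) is the separatedness of the moduli stack of stable curves,
due to Deligne and Mumford. It is~\cite[Theorem~6.6]{RS}, applied after mapping
$P$ and $Q$ to a universal family of curves.
\arap

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
We prove that a universal family exists. Take the disjoint union of the families
in~\ref{DM}~(a) over all numbers $\sn'\ge\sn$ of marked points, and keep only the
first $\sn$ sections. The result $P\to A$ contains every marked nodal curve of type
$(\sg,\sn)$. The regular stable maps $h:P_a\to M$ of class $\sd$, identified with
their graphs in $P\times M$, form a separable metric space. By
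Theorems~\ref{thm:exists}, \ref{thm:universal}, and~\ref{thm:open}, each of them
has an unfolding whose fibers are regular stable maps of class $\sd$ and which is
universal at every point. By Proposition~\ref{prop:main} this unfolding contains
all nearby $h$ up to isomorphism. So countably many such unfoldings suffice, and
their disjoint union is a universal family.

We prove that $\Gamma$ is \'etale. It is separable and metrizable. By
Proposition~\ref{prop:main} the elements near $(a_0,f_0,b_0)$ are exactly the
triples $(a,\Phi_a,\phi(a))$, where $(\phi,\Phi)$ is the morphism extending $f_0$.
So the source map is a local homeomorphism, and we use it to make $\Gamma$ a
complex manifold. The target map is $\phi$ in this chart. By uniqueness, the
morphisms extending identities, composites, and inverses are the identities,
composites, and inverses of the extensions. Hence all the structure maps are
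holomorphic.

We prove that $\Gamma$ is proper. Let $(a_k,f_k,b_k)\in\Gamma$ with $a_k\to a$ and
$b_k\to b$, and put $C:=Q_a\sqcup Q_b$. Choose a finite set $E\subset M$ which
contains three points of the image of each nonconstant component of $C$.
We may choose it to avoid the finitely many images of special points, of constant
components, and of critical points of $H$ on the other components. Then
$C\cap H^{-1}(E)$ is a finite set of nonspecial points at which $H|C$ is an
immersion. Through each $e\in E$ choose a germ of a smooth complex hypersurface
$D_e$ transverse to $H|C$ at all preimages of $e$. By the implicit function
theorem each $p\in C\cap H^{-1}(e)$ lies on a local holomorphic section $r_p$ of
$Q$, which coincides near $p$ with $H^{-1}(D_e)$. Adding these sections as marked
points makes the curves near $Q_a$ and near $Q_b$ stable.

Let $p\in Q_a\cap H^{-1}(e)$. After passing to a subsequence, $f_k(r_p(a_k))$
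converges to a point $p'\in Q_b$. Since $H\circ f_k=H$, we have $H(p')=e$ and
$f_k(r_p(a_k))=r_{p'}(b_k)$ for large $k$. The same argument applies to
$f_k^{-1}$. So along a subsequence the $f_k$ match the added sections by a fixed
bijection. By~\ref{DM}~(b) a further subsequence converges to an isomorphism
$f:Q_a\to Q_b$. By continuity $H\circ f=H$, so $(a,f,b)\in\Gamma$ is the required
limit.

Given two universal families, the base of the first is covered by countably many
open sets over which it is isomorphic to an open part of the second. Their
disjoint union is a universal family which refines both. So the orbifold
structures agree. Finally, (\ref{eq:RR}) and~(\ref{eq:Xu}) give
$\mathrm{index}\,D_u=3-3\sg-\sn+\dim B$. By exactness of~(\ref{eq:cone}) this equals
$\mathrm{index}\,D_v$, and the dimension formula follows.
\end{proof}


\section{Concluding remarks}

The uniqueness argument for Theorem~\ref{thm:universal} uses only continuity of
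$\Phi$. Hence a continuous map into a universal unfolding of a regular stable map,
which restricts to fiber isomorphisms, is automatically holomorphic.

Proposition~\ref{prop:main} also describes the orbifold topology. A sequence of
classes converges if and only if, apart from finitely many terms, it is
represented by maps on the fibers of one marked nodal family which converge in
the sense of~\ref{family}. The comparison with Gromov convergence
in~\cite[\S8]{RRS} is a separate theorem, which we have not reproved. It applies
without change, since the orbifold structure is determined by the universal
property.

Integrability of $M$ enters through the chart $\psi$ at each node, in which the
equation on the neck is linear, and through the holomorphic
charts~(\ref{eq:kappa}). The argument does not address the almost complex case
raised at the end of~\cite{RRS}.


\begin{thebibliography}{99}
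\small

\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths,
{\it Geometry of Algebraic Curves II}, Springer, 2011.

\bibitem{D} A.~Douady, Le probl\`eme des modules pour les sous-espaces analytiques
compacts d'un espace analytique donn\'e,
{\it Ann. Inst. Fourier} {\bf 16} (1966).

\bibitem{H} R.~Hamilton, The inverse function theorem of Nash and Moser,
{\it Bull. Amer. Math. Soc.} {\bf 7} (1982).

\bibitem{IS} S.~Ivashkovich, V.~Shevchishin, Deformations of noncompact complex
curves and meromorphic envelopes of spheres,
{\it Sb. Math.} {\bf 189} (1998); arXiv:math/9812005.

\bibitem{K} F.~Kato, Log smooth deformation and moduli of log smooth curves,
{\it Internat. J. Math.} {\bf 11} (2000).

\bibitem{P} G.~Pourcin, Th\'eor\`eme de Douady au-dessus de $S$,
{\it Ann. Scuola Norm. Sup. Pisa} {\bf 23} (1969).

\bibitem{RRS} J.~Robbin, Y.~Ruan, D.~Salamon, The moduli space of regular stable
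maps, {\it Math. Z.} {\bf 259} (2008); arXiv:1205.1662.

\bibitem{RS} J.~Robbin, D.~Salamon, A construction of the Deligne--Mumford
orbifold, {\it J. Eur. Math. Soc.} {\bf 8} (2006), 611--699;
Corrigendum, {\bf 9} (2007), 901--905.

\bibitem{S} B.~Siebert, Algebraic and symplectic Gromov--Witten invariants
coincide, {\it Ann. Inst. Fourier} {\bf 49} (1999); arXiv:math/9804108.

\bibitem{V} C.~Voisin, {\it Hodge Theory and Complex Algebraic Geometry I},
Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
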